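\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\ca}{\mathfrak{a}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\ch}{\mathfrak{h}}
\newcommand{\ck}{\mathfrak{k}}
\newcommand{\cl}{\mathfrak{l}}
\newcommand{\cm}{\mathfrak{m}}
\newcommand{\cp}{\mathfrak{p}}
\newcommand{\cs}{\mathfrak{s}}
\newcommand{\ct}{\mathfrak{t}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Centralizers and the index of exceptional symmetric spaces}
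\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berndt, Olmos and Rodr\'{i}guez proved that in an irreducible exceptional symmetric space, other than $G_2/SO_4$ and its dual, the least codimension of a proper totally geodesic submanifold is attained by a reflective submanifold. We give a short proof that treats all exceptional spaces together. It uses neither slice representations, nor Dynkin's classification of subalgebras, nor any previously known value of the index. The main step is an elementary argument showing that every subalgebra of corank one in a compact Lie algebra of type $E_6$, $E_7$ or $E_8$ is fixed pointwise by a non-trivial inner automorphism.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{index} $i(M)$ of a Riemannian symmetric space $M$, first studied by Onishchik \cite{O80}, is the least positive integer that occurs as the codimension of a connected totally geodesic submanifold of $M$. The complete totally geodesic submanifolds through a point $o \in M$ correspond to the Lie triple systems in $T_oM$, that is, to the subspaces $\VV$ with $[[\VV,\VV],\VV] \subseteq \VV$. If $\VV^\perp$ is a Lie triple system too, then $\VV$ and the corresponding submanifold are called \emph{reflective}. Admitting only reflective submanifolds in the definition of the index gives the \emph{reflective index} $i_r(M) \geq i(M)$.

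Reflective submanifolds come from involutions and were classified by Leung (\cite{L75}, \cite{L79}). From his lists Berndt and Olmos \cite{BO16} computed $i_r(M)$ for all irreducible $M$, and they conjectured that it equals $i(M)$, except for $G_2/SO_4$ and its non-compact dual $G_2^2/SO_4$. They completed the proof of this conjecture in \cite{BO21}. The subject of this paper is the exceptional case.

\begin{thm}[Berndt, Olmos, Rodr\'{i}guez \cite{BOR21}] \label{mainexc}
An irreducible exceptional Riemannian symmetric space $M$ satisfies $i(M) = i_r(M)$ if and only if it is neither $G_2/SO_4$ nor $G_2^2/SO_4$.
\end{thm}

The proof in \cite{BOR21} develops criteria for reflectivity in terms of slice representations and combines them with a dimension estimate and with individual arguments for four of the spaces. It relies on earlier work for rank one \cite{Wo63}, for rank two \cite{O80}, for $F_4/Sp_3Sp_1$ \cite{BO16}, for submanifolds of maximal rank (\cite{CN78}, \cite{IT00}) and for Lie groups \cite{BO17}. Alternatively, the index can be read off from the classification of the maximal totally geodesic submanifolds of the exceptional spaces by Kollross and Rodr\'{i}guez-V\'{a}zquez \cite{KR23}, which builds on Dynkin's classification of maximal subalgebras \cite{D57}.

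Our proof is independent of these results. We deduce Theorem \ref{mainexc} from the following statement, in which $b(M)$ is the number attached to $M$, or to its compact dual, in Table \ref{maintable}.

\begin{thm} \label{gap}
Let $M$ be an irreducible exceptional Riemannian symmetric space. Every connected totally geodesic submanifold $\Sigma$ of $M$ with $b(M) < \dim(\Sigma) < \dim(M)$ is contained in a proper reflective submanifold.
\end{thm}

\begin{table}[ht]
\caption{The exceptional spaces $M$ of compact type, a reflective submanifold $\Sigma_M$ (up to local isometry), and the bound $b(M)$}
\label{maintable}
{\footnotesize
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|llcccc|}
\hline
$M$ & $\Sigma_M$ & $\dim(M)$ & $\dim(\Sigma_M)$ & $b(M)$ & $i(M)$ \\
\hline
$G_2/SO_4$ & $S^2 \times S^2$ & $8$ & $4$ & $5$ & $3$ \\
$F_4/Sp_3Sp_1$ & $SO_9/SO_4SO_5$ & $28$ & $20$ & $12$ & $8$ \\
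$F_4/Spin_9$ & $S^8$ & $16$ & $8$ & $8$ & $8$ \\
$E_6/Sp_4$ & $F_4/Sp_3Sp_1$ & $42$ & $28$ & $28$ & $14$ \\
$E_6/SU_6Sp_1$ & $F_4/Sp_3Sp_1$ & $40$ & $28$ & $28$ & $12$ \\
$E_6/Spin_{10}U_1$ & $SO_{10}/U_5$ & $32$ & $20$ & $16$ & $12$ \\
$E_6/F_4$ & $F_4/Spin_9$ & $26$ & $16$ & $16$ & $10$ \\
$E_7/SU_8$ & $S^1 \times E_6/Sp_4$ & $70$ & $43$ & $30$ & $27$ \\
$E_7/SO_{12}Sp_1$ & $E_6/SU_6Sp_1$ & $64$ & $40$ & $30$ & $24$ \\
$E_7/E_6U_1$ & $E_6/Spin_{10}U_1$ & $54$ & $32$ & $30$ & $22$ \\
$E_8/SO_{16}$ & $S^2 \times E_7/SU_8$ & $128$ & $72$ & $47$ & $56$ \\
$E_8/E_7Sp_1$ & $E_7/SO_{12}Sp_1$ & $112$ & $64$ & $47$ & $48$ \\
\hline
$G_2$ & $G_2/SO_4$ & $14$ & $8$ & $8$ & $6$ \\
$F_4$ & $Spin_9$ & $52$ & $36$ & $21$ & $16$ \\
$E_6$ & $F_4$ & $78$ & $52$ & $52$ & $26$ \\
$E_7$ & $E_6U_1$ & $133$ & $79$ & $55$ & $54$ \\
$E_8$ & $E_7Sp_1$ & $248$ & $136$ & $86$ & $112$ \\
\hline
\end{tabular}}
\end{table}

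The reflective submanifolds $\Sigma_M$ in the table are taken from Leung's lists, and only their existence enters the proof of Theorem \ref{mainexc}. By \cite{BO16} their codimension is $i_r(M)$, which then gives the values of the index in the last column (for $G_2/SO_4$, see Section \ref{index}). Apart from these examples, we use only standard facts on root systems, stated in Section \ref{pre}, and Cartan's list of symmetric spaces.

In Section \ref{pre} we pass from Lie triple systems to subalgebras that are maximal among those invariant under the Cartan involution. In Section \ref{cent} we show that such a subalgebra has a non-trivial centralizer in the adjoint group, unless its rank is small. An involution in the centralizer produces a reflective submanifold. In Section \ref{index} we count roots in the remaining cases, where the rank is small or the centralizer has odd order, and obtain the bound $b(M)$.

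Several of the ingredients are known. Maximal subalgebras are also the starting point of \cite{BO17} and \cite{KR23}. The group case of Lemma \ref{reduction} is due to Ikawa and Tasaki \cite{IT00}, Lemma \ref{count} is a form of the dimension count in \cite[Section 5]{BOR21}, and the treatment of subalgebras of full rank is that of Borel and de Siebenthal \cite{BS49}. Much finer information on subalgebras than we need can be found in \cite{D57} and \cite{GR71}. The simplification consists in the direct proof of Lemma \ref{corankone} and in the observation that nothing has to be known about the embeddings of subalgebras of still lower rank.

\section{Preliminaries and a dimension estimate} \label{pre}

Duality and coverings do not change the Lie triple systems. We may therefore assume that $M$ is compact and simply connected. Then there is a compact simple Lie algebra $\cg$ of exceptional type such that one of the following holds, where $\cm$ stands for $T_oM$.
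\begin{itemize}
\item Type I: $M$ is defined by an involutive automorphism $\theta$ of $\cg$ with $(+1)$-eigenspace $\ck$ and $(-1)$-eigenspace $\cp$, and $\cm = \cp$.
\item Type II: $M$ is a Lie group with Lie algebra $\cg$, and $\cm = \cg$. Here we put $\theta = \id$.
\end{itemize}
In both cases $\cm$ generates $\cg$, and Lie triple systems in $\cm$ are defined by the bracket of $\cg$. A subalgebra of $\cg$ is called \emph{$\theta$-maximal} if it is maximal among the proper $\theta$-invariant subalgebras. We write $\cg^\sigma$ for the fixed subalgebra of an automorphism $\sigma$. If $\sigma$ is an involution commuting with $\theta$, then its two eigenspaces in $\cm$ are complementary orthogonal Lie triple systems, so $\cg^\sigma \cap \cm$ is reflective.

\begin{lm} \label{reduction}
Let $\VV \neq \cm$ be a Lie triple system in $\cm$. Then $\VV$ is reflective, or there is a $\theta$-maximal subalgebra $\ch$ with $\VV \subseteq \ch \cap \cm \neq \cm$.
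\end{lm}

\begin{proof}
The subspace $\cl = [\VV,\VV] + \VV$ is a $\theta$-invariant subalgebra. If $\cl \neq \cg$, choose a $\theta$-maximal subalgebra $\ch \supseteq \cl$. It does not contain $\cm$, because $\cm$ generates $\cg$.

Suppose that $\cl = \cg$. Then $M$ is of type II, since for type I we have $\cl \cap \cp = \VV$. The subspace $[\VV,\VV] \cap \VV$ is a proper ideal of $\cg$, hence zero. So the map which is $\id$ on $[\VV,\VV]$ and $-\id$ on $\VV$ is an automorphism of $\cg$. It follows that $\VV^\perp$ is the subalgebra $[\VV,\VV]$, and $\VV$ is reflective.
\end{proof}

Every subalgebra $\ch$ of $\cg$ is a compact Lie algebra. We denote by $\nu(\ch)$ the number of its positive roots, so that
\begin{equation} \label{dimh}
\dim(\ch) = \rk(\ch) + 2\nu(\ch).
\end{equation}

\begin{lm} \label{count}
If $M$ is of type I and $\ch$ is a $\theta$-invariant subalgebra of $\cg$, then
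\[
\dim(\ch \cap \cp) \leq \min\{\rk(\ch),\rk(M)\} + \nu(\ch).
\]
\end{lm}

\begin{proof}
Let $\ca$ be a maximal abelian subspace of $\ch \cap \cp$. Its dimension is at most $\min\{\rk(\ch),\rk(M)\}$. For generic $X \in \ca$, the kernel of $\ad(X)$ on $\ch \cap \cp$ is $\ca$. Since $\ad(X)|_\ch$ is skew-symmetric and maps each of $\ch \cap \ck$ and $\ch \cap \cp$ into the other, its rank is $2(\dim(\ch \cap \cp) - \dim(\ca))$. This rank is at most $2\nu(\ch)$, because $X$ lies in a maximal abelian subalgebra of $\ch$.
\end{proof}

We fix an invariant inner product $\langle \cdot , \cdot \rangle$ on $\cg$. Given a maximal abelian subalgebra $\ct$ of $\cg$, we regard the root system $\Phi$ as a subset of $\ct$, so that $\ad(X)$ acts on the root space $\cg_\beta \subset \cg^\CC$ by $i\langle \beta,X \rangle$ for $X \in \ct$. We scale the inner product so that the long roots have squared length $2$. The element
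\[
z_X = \exp(2\pi \ad(X))
\]
of the adjoint group $\Int(\cg)$ fixes $\ct$ pointwise and acts on $\cg_\beta$ by $e^{2\pi i \langle \beta,X \rangle}$. We need two standard facts.

\begin{itemize}
\item[(F1)] For $\cg$ of type $E_6$, $E_7$, $E_8$, the shortest non-zero vectors of the weight lattice $\{X \in \ct : \langle \Phi,X \rangle \subseteq \ZZ\}$ have squared length $\frac43$, $\frac32$, $2$ respectively (\cite[Chapter 4, \S 8]{CS99}). In particular, $z_X \neq \id$ if $0 < |X| \leq 1$.
\item[(F2)] Let $\alpha_1,\ldots,\alpha_n$ be simple roots, $H^1,\ldots,H^n$ the dual basis, and $\sum \delta_j\alpha_j$ the highest root. Every element of $\Int(\cg)$ is conjugate to some $z_X$ with $X$ in the simplex with vertices $0,H^1/\delta_1,\ldots,H^n/\delta_n$. The fixed subalgebra of this $z_X$ is semisimple only if $X$ is a vertex. If $X = H^j/\delta_j$, then $z_X$ has order $\delta_j$, and the Dynkin diagram of its fixed subalgebra is the extended Dynkin diagram of $\cg$ with $\alpha_j$ removed (\cite{BS49}; see also \cite[Chapter X, \S 5]{H01}).
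\end{itemize}

\section{Centralizers of subalgebras of large rank} \label{cent}

For a subalgebra $\ch$ of $\cg$ we consider the compact group
\[
Z(\ch) = \{ z \in \Int(\cg) : z|_\ch = \id \}.
\]

\begin{lm} \label{corankzero}
If $\ch \neq \cg$ and $\rk(\ch) = \rk(\cg)$, then $Z(\ch)$ is non-trivial.
\end{lm}

\begin{proof}
Choose $\ct \subseteq \ch$ and let $\Psi = -\Psi \subsetneq \Phi$ be the set of roots of $\ch$. We claim that every root of the form $\gamma = \beta_1 + \ldots + \beta_k$ with all $\beta_j \in \Psi$ belongs to $\Psi$. Indeed, $\langle \gamma,\beta_j \rangle > 0$ for some $j$, so $\gamma = \beta_j$ or $\gamma - \beta_j$ is a root. In the second case $\gamma - \beta_j \in \Psi$ by induction on $k$, and then $\gamma \in \Psi$ because $\ch$ is a subalgebra.

Thus $\ZZ\Psi \neq \ZZ\Phi$, and some non-trivial character $\beta \mapsto e^{2\pi i\langle \beta,X \rangle}$ of the lattice $\ZZ\Phi$ is trivial on $\Psi$. This means that $\id \neq z_X \in Z(\ch)$.
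\end{proof}

The next lemma is the key to the proof.

\begin{lm} \label{corankone}
If $\cg$ is of type $E_6$, $E_7$ or $E_8$ and $\rk(\ch) = \rk(\cg) - 1$, then $Z(\ch)$ is non-trivial.
\end{lm}

\begin{proof}
Extend a maximal abelian subalgebra $\cs$ of $\ch$ to a maximal abelian subalgebra $\ct = \cs \oplus \RR u$ of $\cg$, where $u$ is a unit vector perpendicular to $\cs$. Let $\alpha \in \cs \setminus \{0\}$ be a root of $\ch$ and $E \in \ch^\CC$ a root vector for $\alpha$. With the bar denoting conjugation with respect to $\cg$, we have
\begin{equation} \label{bracket}
[E,\bar{E}] \in \cs^\CC.
\end{equation}
The vector $E$ lies in the sum of those root spaces $\cg_\beta$ for which the orthogonal projection of $\beta$ onto $\cs$ is $\alpha$. All roots of $\cg$ have squared length $2$, so the only candidates for $\beta$ are
\[
\beta_\pm = \alpha \pm c_\alpha u, \qquad c_\alpha = \sqrt{2 - |\alpha|^2}.
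\]

Suppose that $c_\alpha \neq 0$. Then $E$ does not lie in a single root space $\cg_{\beta_\pm}$, for otherwise $[E,\bar{E}]$ would be a non-zero multiple of $\beta_\pm \notin \cs$, contrary to (\ref{bracket}). So $\beta_+$ and $\beta_-$ are both roots, and $E = E_+ + E_-$ with $0 \neq E_\pm \in \cg_{\beta_\pm}$. The difference $\beta_+ - \beta_-$ is not a root, for otherwise $[E,\bar{E}]$ would have the non-zero component $[E_+,\bar{E}_-]$ in $\cg_{\beta_+ - \beta_-}$, again contrary to (\ref{bracket}). Hence the integer $\langle \beta_+,\beta_- \rangle = 2 - 2c_\alpha^2$ is not positive. As $c_\alpha^2 < 2$, it is $0$ or $-1$, and so
\[
c_\alpha = 1 \quad \text{or} \quad c_\alpha = \sqrt{3/2}.
\]
Accordingly, the vector $\beta_+ - \beta_-$ of the root lattice is $2u$ or $\sqrt{6}\,u$. The root lattice cannot contain both of these, since their inner product is not an integer.

We conclude that there is a single number $c \geq 1$ such that $c_\alpha \in \{0,c\}$ for all roots $\alpha$ of $\ch$. Put $X = u/c$. Then $\langle \alpha \pm c_\alpha u, X \rangle \in \{0,\pm 1\}$, so $z_X$ fixes all root vectors of $\ch$. It also fixes $\cs$ pointwise, and therefore $z_X \in Z(\ch)$. Since $0 < |X| \leq 1$, we have $z_X \neq \id$ by (F1).
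\end{proof}

\begin{prop} \label{trichotomy}
Every $\theta$-maximal subalgebra $\ch$ of $\cg$ satisfies one of the following:
\begin{itemize}
\item[(a)] $\ch = \cg^\sigma$ for an involution $\sigma$ commuting with $\theta$;
\item[(b)] $\ch$ is semisimple, and the type of $(\cg,\ch)$ is one of
\begin{gather*}
(G_2,A_2),\quad (F_4,2A_2),\quad (E_6,3A_2),\quad (E_7,A_2+A_5),\\
(E_8,A_8),\quad (E_8,A_2+E_6),\quad (E_8,2A_4);
\end{gather*}
\item[(c)] $\rk(\ch) \leq 1,3,4,5,6$ for $\cg$ of type $G_2,F_4,E_6,E_7,E_8$ respectively.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that (c) fails. By Lemmas \ref{corankzero} and \ref{corankone}, the group $Z = Z(\ch)$ contains an element $z \neq \id$. Note that $\theta Z \theta = Z$. Put $y = z$ if $z$ commutes with $\theta$, and $y = z^{-1}\theta z\theta$ otherwise. Then $\id \neq y \in Z$ and $\theta y \theta = y^{\pm 1}$. So $\cg^y$ is a proper $\theta$-invariant subalgebra containing $\ch$, and hence $\ch = \cg^y$. Let $T$ be a maximal torus of $\Int(\cg)$ containing $y$. Its Lie algebra lies in $\ch$, so $Z$ is a closed subgroup of $T$.

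The group $\{w \in Z : w^2 = \id\}$ has order a power of $2$. If it is non-trivial, then $Z$ contains an odd number of involutions, and conjugation by $\theta$ fixes one of them, say $\sigma$. Maximality gives $\ch = \cg^\sigma$, which is (a).

Otherwise $Z$ is finite of odd order. Then $\ch$ has trivial centre and is therefore semisimple. By (F2), $y$ is conjugate to $z_X$ with $X = H^j/\delta_j$ for some $j$, and its order $\delta_j$ is odd and greater than $1$. Thus $\delta_j \in \{3,5\}$. Removing the nodes with these coefficients from the five extended Dynkin diagrams, one at a time, gives the list in (b).
\end{proof}

\section{The index of the exceptional spaces} \label{index}

An irreducible root system of rank $k = 1,\ldots,6$ has at most $n_k$ positive roots, where
\[
(n_1,\ldots,n_6) = (1,6,9,24,25,36).
\]
Since $n_j + n_k \leq n_{j+k}$ for $j + k \leq 6$, we have $\nu(\ch) \leq n_k$ for every compact Lie algebra $\ch$ of rank at most $k$. This gives the bounds in Table \ref{bounds} for case (c) of Proposition \ref{trichotomy}. Those for case (b) are read off from the list.

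\begin{table}[ht]
\caption{Upper bounds in cases (b) and (c) of Proposition \ref{trichotomy}}
\label{bounds}
{\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|ccccc|}
\hline
type of $\cg$ & $G_2$ & $F_4$ & $E_6$ & $E_7$ & $E_8$ \\
\hline
$(\rk(\ch),\nu(\ch))$ in case (b) & $(2,3)$ & $(4,6)$ & $(6,9)$ & $(7,18)$ & $(8,39)$ \\
$(\rk(\ch),\nu(\ch))$ in case (c) & $(1,1)$ & $(3,9)$ & $(4,24)$ & $(5,25)$ & $(6,36)$ \\
\hline
$\rk(\ch) + \nu(\ch)$ & $5$ & $12$ & $28$ & $30$ & $47$ \\
$\rk(\ch) + 2\nu(\ch)$ & $8$ & $21$ & $52$ & $55$ & $86$ \\
\hline
\end{tabular}}
\end{table}

\begin{proof}[Proof of Theorem \ref{gap}]
Let $\VV \neq \cm$ be a Lie triple system that is not contained in any proper reflective one. We have to show that $\dim(\VV) \leq b(M)$. By Lemma \ref{reduction} we may assume that $\VV = \ch \cap \cm$ for a $\theta$-maximal subalgebra $\ch$. In case (a) of Proposition \ref{trichotomy}, $\VV$ would be reflective. So Table \ref{bounds} applies to $\ch$.

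If $M$ is of type II, then $\dim(\VV)$ is bounded by the last row of that table, by (\ref{dimh}). If $M$ is of type I, then it is bounded by the row before, by Lemma \ref{count}. These bounds equal $b(M)$, except for three spaces. For these we also use the rank of $M$.

Let $M = F_4/Spin_9$, which has rank $1$. If $\nu(\ch) \leq 7$, then $\dim(\VV) \leq 8$ by Lemma \ref{count}. Otherwise we are in case (c), so $\rk(\ch) \leq 3$, and $\ch$ must be simple of type $B_3$ or $C_3$. If $\VV \neq \{0\}$, then $\theta|_\ch$ defines a symmetric space of rank $1$ with tangent space $\VV$. By Cartan's list (\cite[Chapter X, Table V]{H01}) it is $S^6$ or $\HH P^2$. Hence $\dim(\VV) \leq 8 = b(M)$.

Let $M = E_6/Spin_{10}U_1$ or $M = E_6/F_4$, both of which have rank $2$. If $\nu(\ch) \leq 12$, then $\dim(\VV) \leq 14$ by Lemma \ref{count}. Otherwise we are in case (c), so $\rk(\ch) \leq 4$, and $\ch$ must be simple of type $B_4$, $C_4$ or $F_4$. The symmetric spaces of rank at most $2$ defined by involutions of these algebras are
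\[
S^8,\quad SO_9/SO_2SO_7,\quad \HH P^3,\quad Sp_4/Sp_2Sp_2,\quad F_4/Spin_9,
\]
of dimensions $8$, $14$, $12$, $16$, $16$. Hence $\dim(\VV) \leq 16 = b(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainexc}]
If $M \neq G_2/SO_4$, then $b(M) \leq \dim(\Sigma_M)$ by Table \ref{maintable}. By Theorem \ref{gap}, a totally geodesic submanifold of positive codimension therefore lies in a proper reflective submanifold or has dimension at most $\dim(\Sigma_M)$. In either case its codimension is at least $i_r(M)$. Thus $i(M) = i_r(M)$.

Let $M = G_2/SO_4$. Since $\rk(M) = \rk(\cg)$, we can choose $\ct \subset \cp$. Then $\theta$ interchanges $\cg_\beta$ and $\cg_{-\beta}$ for every root $\beta$. So it preserves the subalgebra $\mathfrak{su}_3$ determined by $\ct$ and the long roots, and $\mathfrak{su}_3 \cap \cp$ is a Lie triple system of dimension $2 + 3 = 5$.

Now let $\VV$ be a reflective Lie triple system with $\{0\} \neq \VV \neq \cp$. The orthogonal reflection of $\cp$ in $\VV$ preserves the curvature tensor, and so it extends to an involution $\sigma$ of $\cg$ commuting with $\theta$. Every involution of $\cg$ has a fixed subalgebra isomorphic to $\mathfrak{so}_4$, and hence has trace $6 - 8 = -2$. Applying this to $\sigma$, $\theta$ and $\theta\sigma$ we obtain
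\[
\dim(\VV) = \tfrac14 \tr\bigl((\id - \theta)(\id + \sigma)\bigr) = \tfrac14 (14 - 2 + 2 + 2) = 4.
\]
Thus $i_r(M) = 4$. On the other hand $i(M) = 3$, by the five-dimensional example and Theorem \ref{gap}.
\end{proof}

\begin{re}
It is also shown in \cite{BOR21} that $Sp_r/U_r$ and its dual have index $2r-2$ for $r \geq 3$. That proof is already short, and in our notation it reads as follows. A proper subalgebra $\ch$ of $\mathfrak{sp}_r$ has codimension at least $4r-4$ (see \cite{BO17}). Lemma \ref{count}, whose proof applies to any compact $\cg$, then gives $\dim(\ch \cap \cp) \leq \frac12(\dim(\ch) + r) \leq r^2 - r + 2$ for $\theta$-invariant $\ch$. This is the dimension of the reflective submanifold $S^2 \times Sp_{r-1}/U_{r-1}$.
\end{re}

\end{document}
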